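\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp thresholds for random polytopes from\\ arbitrary product measures and lattice balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expected measure of the convex hull of $N$ independent points in $\R^n$. For every product measure, the logarithm $D$ of the inverse half-space depth satisfies $\Var D\le4\sqrt{n\,\E D}$. Hence there is a sharp threshold at $\log N\sim\E D$ whenever $\E D/n^{1/3}\to\infty$. The order of the variance bound and the scale $n^{1/3}$ are both optimal. For i.i.d.\ coordinates, a threshold on the exponential scale exists if and only if the marginal has a one-sided exponential moment; neither symmetry nor the $\Lambda^*$-condition is needed. For the atomic laws treated by Brazitikos and Pafis we also find the profile of the transition. We then locate the sharp threshold of the lattice balls $\Z^n\cap r_nB_p^n$ for every sequence of radii, and show by example that log-concavity cannot replace independence.
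\end{abstract}

\section{Introduction}

Draw $N$ independent points from a Borel probability measure $\mu$ on $\R^n$ and let $K_N$ be their convex hull. Then
\[
F_{n,N}(\mu):=\E\,\mu(K_N)
\]
is the probability that one further sample falls in $K_N$. The threshold problem asks whether, in high dimension, $F_{n,N}$ passes from near $0$ to near $1$ at a single first-order value of $\log N$.

\paragraph{Thresholds for product measures.}
The subject began with the work of Dyer, F\"uredi and McDiarmid \cite{DFM} on the cube, which Gatzouras and Giannopoulos \cite{GG} extended. For $\mu=\nu^{\otimes n}$ with $\nu$ even, Pafis \cite{P1} placed the threshold at $n\,\E_\nu\Lambda_\nu^*$, where $\Lambda^*_\nu$ is the Cram\'er transform. His hypotheses include the \emph{$\Lambda^*$-condition}: $-\log\nu([x,\infty))\sim\Lambda_\nu^*(x)$ at the right end of the support. Brazitikos and Chasapis \cite{BC} treated log-concave marginals. Brazitikos and Pafis \cite[Theorem 2.3]{BP} added two classes of even laws:
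\begin{itemize}
\item compactly supported laws with an atom at the endpoint;
\item unbounded discrete log-concave laws $e^{-g(k)}$ with $g(k+1)/g(k)\to1$, a condition which they show to be equivalent to the $\Lambda^*$-condition.
\end{itemize}
They also proved a threshold for $\Z^n\cap rB_p^n$ with $r$ fixed \cite[Theorem 2.4]{BP}. The integrability question raised in \cite{BP} has since been settled in \cite{P3}.

\paragraph{The depth viewpoint.}
These results on product measures compare Tukey's depth with $\Lambda^*$, and their hypotheses serve that comparison. We estimate the fluctuations of the depth itself. By a theorem of Hayakawa, Lyons and Oberhauser \cite{HLO}, this is enough for a threshold. The closest result of this kind is due to Pafis \cite{P2}. He bounded the variance of the logarithmic depth in a convex body by $\pi^2n^2/6$, and deduced a sharp threshold when its mean is much larger than $n$.

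\paragraph{Positive and negative results.}
For product measures we need no assumption on the marginals, which may differ from each other and depend on $n$. The transition is sharp as soon as it lies above the scale $\log N\asymp n^{1/3}$, and at that scale it can fail to be sharp. For i.i.d.\ coordinates we remove all the hypotheses listed above, keeping only an exponential moment, which is necessary. For lattice balls we remove the restriction on the radius. Our last example disproves the conjecture, recalled in \cite[Section 6.1]{BP}, that $\Var_\mu\Lambda_\mu^*/(\E_\mu\Lambda_\mu^*)^2\to0$ uniformly over log-concave measures.

Two questions are left open. We obtain the Gaussian profile only for three classes of marginals. We also do not determine which fixed marginals without exponential moments have a threshold on a smaller scale.

\section{Notation and main statements}

For a probability measure $\mu$ on $\R^n$ put
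\[
q_\mu(x)=\inf_{\theta\in\R^n}\mu\{y:\ip{\theta}{y-x}\ge0\},\qquad D_\mu=-\log q_\mu,\qquad T(\mu)=\E_\mu D_\mu .
\]
The function $q_\mu$ is upper semicontinuous, hence measurable. Let $\Lambda_\mu(\theta)=\log\int e^{\ip{\theta}{y}}d\mu(y)$ and $\Lambda_\mu^*(x)=\sup_\theta\{\ip{\theta}{x}-\Lambda_\mu(\theta)\}$. Markov's inequality gives $0\le\Lambda_\mu^*\le D_\mu$, and $\Lambda^*$ is additive over independent coordinates.

A law on $\Z$ is \emph{discrete log-concave} if its support is an interval of integers and its mass function is log-concave there. We write $\KL$ for relative entropy and $\Phi$ for the standard normal distribution function. The symbols $O_P,o_P$ refer to boundedness and convergence in probability, and ``w.h.p.'' means with probability tending to $1$.

\begin{definition}
A sequence $(\mu_n)$ has a \emph{sharp threshold} around $(\tau_n)$ if, for every $\eps\in(0,1)$, we have $F_{n,N_n}(\mu_n)\to0$ when $\log N_n\le(1-\eps)\tau_n$ and $F_{n,N_n}(\mu_n)\to1$ when $\log N_n\ge(1+\eps)\tau_n$.
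\end{definition}

By a diagonal argument, this is equivalent to both the weak and the sharp threshold of \cite[Definition 2.2]{BP}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mu$ be any product probability measure on $\R^n$ and $T=T(\mu)$. Then $T\le2n$ and
\[
\Var_\mu D_\mu\le4\sqrt{nT}.
\]
For $2^{1-n}<\delta<1$ and $W=3\delta^{-1/2}(nT)^{1/4}$,
\[
F_{n,N}(\mu)\le\delta\ \text{ if }\log N\le T-W-\log\tfrac2\delta,\qquad
F_{n,N}(\mu)\ge1-\delta\ \text{ if }\log N\ge T+W+\log(3n).
\]
In particular, every sequence of product measures $\mu_n$ on $\R^n$ with $T(\mu_n)/n^{1/3}\to\infty$ has a sharp threshold around $(T(\mu_n))$.
\end{theorem}

The width $(nT)^{1/4}$ is attained throughout the range of the theorem.

\begin{theorem}\label{thm:optimal}
Let $n^{1/3}\le\tau_n\le10^{-8}n$ for large $n$. There are even, finitely supported laws $\nu_n$ such that $\mu_n=\nu_n^{\otimes n}$ satisfies $T(\mu_n)\asymp\tau_n$ and, for large $n$,
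\[
0.1\le F_{n,N}(\mu_n)\le0.9
\]
for all $\log N$ in a subinterval of $[0,801\tau_n]$ of length $\frac12(n\tau_n)^{1/4}$. If $\tau_n=An^{1/3}$ for any constant $A\ge1$, then $(\mu_n)$ has no sharp threshold.
\end{theorem}

For a fixed marginal we can identify the location.

\begin{theorem}\label{thm:iid}
Let $\nu$ be a probability measure on $\R$ that is not a point mass, and let $\mu_n=\nu^{\otimes n}$. The numbers $\kappa=\E_\nu\Lambda_\nu^*$ and $\sigma^2=\Var_\nu\Lambda_\nu^*$ are finite, and $T(\mu_n)/n\to\kappa$.
\begin{enumerate}
\item[\rm(i)] If $\int e^{ty}d\nu(y)<\infty$ for some $t\ne0$, then $\kappa>0$ and $(\mu_n)$ has a sharp threshold around $(\kappa n)$. Otherwise $\kappa=0$, and $F_{n,N_n}(\mu_n)\to1$ whenever $\liminf n^{-1}\log N_n>0$.
\item[\rm(ii)] Suppose that $\nu$ is compactly supported with atoms at both endpoints, or discrete log-concave, or log-concave. Unless $\nu$ is uniform on two points, $\sigma>0$ and for $n\ge2$
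\[
\sup_{N\ge1}\Big|F_{n,N}(\mu_n)-\Phi\Big(\frac{\log N-\kappa n}{\sigma\sqrt n}\Big)\Big|\le C_\nu\frac{\log^2n}{\sqrt n}.
\]
\end{enumerate}
\end{theorem}

In the excluded two-point case, $F_{n,N}=1-(1-2^{-n})^N$; see \cite{BP}. For the next statement let $h(a)=(a+1)\log(a+1)-a\log a$, the entropy of a geometric law with mean $a\ge0$.

\begin{theorem}\label{thm:lattice}
Fix $1\le p<\infty$ and let $r_n\ge1$ be arbitrary. Put $L_n=\Z^n\cap r_nB_p^n$ and $M_n=|L_n|$. The uniform measures on $L_n$ have a sharp threshold around
\[
\tau_n=\begin{cases}\min\{\log M_n,\ \frac n2\log n\},&p>1,\\[2pt]
\log M_n-n\,\E h(|Z_n|),&p=1.\end{cases}
\]
Here $\Prob(Z_n=k)$ is proportional to $e^{-\gamma_n|k|}$ on $\Z$, with $\gamma_n$ determined by $\E|Z_n|=\lfloor r_n\rfloor/n$.
\end{theorem}

For constant $r_n=r$ this gives $\tau_n\sim\lfloor r^p\rfloor\log n$, as in \cite{BP}.

\section{Concentration of the depth}

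We first record how the depth controls the convex hull.

\begin{lemma}\label{lem:transfer}
For every probability measure $\mu$ on $\R^n$ and every $u>0$,
\[
\mu\{D_\mu\le\log N-\log(3n)\}-2^{-n}\le F_{n,N}(\mu)\le\mu\{D_\mu\le\log N+u\}+e^{-u}.
\]
\end{lemma}

\begin{proof}
If $x\in K_N$, every closed half-space containing $x$ contains a sample. Hence $\Prob(x\in K_N)\le Nq_\mu(x)$. In the other direction, \cite[Section 3]{HLO} proves for arbitrary $\mu$ and $x$ that $\Prob(x\in K_N)>1-2^{-n}$ if $N\ge3n/q_\mu(x)$. Integrate both bounds in $x$.
\end{proof}

Now let $\mu=\nu_1\otimes\dots\otimes\nu_n$, let $X$ have law $\mu$, and write $D=D_\mu$. For $I\subseteq\{1,\dots,n\}$, define $D_I$ in the same way using only vectors $\theta$ supported in $I$. Write $D_{-i}$ when $I$ omits only $i$. Put
\[
q_i(t)=\min\{\nu_i([t,\infty)),\nu_i((-\infty,t])\},\qquad w_i=-\log q_i .
\]
If two partial sums of $\ip{\theta}{y-x}$ over complementary sets are non-negative, so is the whole sum. Independence therefore gives
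\begin{equation}\label{eq:subadd}
D_I\le D\le D_I+D_{I^c},\qquad D(x)\le\sum_iw_i(x_i).
\end{equation}
Moreover,
\begin{equation}\label{eq:unif}
\Prob(q_i(X_i)\le u)\le2u\qquad(u\ge0).
\end{equation}
Thus $w_i(X_i)$ and $D(X)$ have all moments, and $T(\mu)\le(1+\log2)n$.

The key step bounds the influences $D-D_{-i}$ jointly in terms of $D$. It uses superadditivity of relative entropy, as does the proof of Chang's inequality in \cite{IMR}. Let $\varphi(u)=ue^u-e^u+1$. This function is non-negative on $\R$ and increasing on $[0,\infty)$.

\begin{lemma}\label{lem:self}
If $q_i(x_i)>0$ for all $i$, then
\[
\sum_{i=1}^nq_i(x_i)\,\varphi\big(D(x)-D_{-i}(x)\big)\le D(x).
\]
\end{lemma}

\begin{proof}
Fix $\theta$ and consider the sets
\[
H=\{\ip{\theta}{y-x}\ge0\},\quad A_i=\{\theta_i(y_i-x_i)\ge0\},\quad H_i=\Big\{\sum_{j\ne i}\theta_j(y_j-x_j)\ge0\Big\}.
\]
Put $m=-\log\mu(H)$, $\pi=\mu(\,\cdot\mid H)$ and $p_i=\mu(A_i)\ge q_i(x_i)$. The events $H_i$ and $A_i$ are independent, and $H_i\cap A_i\subseteq H\cap A_i$. Hence
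\[
e^{-D_{-i}(x)}p_i\le\mu(H_i)p_i\le e^{-m}\pi(A_i).
\]
In other words, $u_i:=\log(\pi(A_i)/p_i)\ge m-D_{-i}(x)$.

Since $\mu$ is a product, $m=\KL(\pi\|\mu)\ge\sum_i\KL(\pi_i\|\nu_i)$, where $\pi_i$ are the marginals of $\pi$. With $a=\pi(A_i)$, the data processing inequality gives
\[
\KL(\pi_i\|\nu_i)\ge a\log\frac a{p_i}+(1-a)\log\frac{1-a}{1-p_i}\ge a\log\frac a{p_i}+p_i-a=p_i\varphi(u_i).
\]
Therefore $\sum_iq_i(x_i)\varphi\big((m-D_{-i}(x))_+\big)\le m$. Now choose a sequence of vectors $\theta$ along which $m\to D(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $s>0$ let $\psi(s)=\sup_{u\ge0}\{u^2-s\varphi(u)\}$, a non-increasing function. Since $\varphi'(u)=ue^u$, we have $\psi(s)=0$ for $s\ge2$. For $s<2$ the supremum is attained at $u=\log(2/s)$ and equals $u^2-2u+2-2e^{-u}$. Thus
\[
\int_0^\infty\psi(s)\,ds=\int_0^\infty(u^2-2u+2-2e^{-u})\,2e^{-u}\,du=2.
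\]
Let $\alpha>0$. By Lemma \ref{lem:self}, almost surely
\[
\sum_i(D-D_{-i})^2\le\alpha D+\sum_i\psi(\alpha q_i(X_i)).
\]
By \eqref{eq:unif}, $\E\psi(\alpha q_i(X_i))\le\int_0^1\psi(\alpha u/2)\,du\le4/\alpha$. As $D_{-i}$ does not depend on $X_i$, the Efron--Stein inequality \cite[Theorem 3.1]{BLM} yields
\[
\Var D\le\sum_i\E(D-D_{-i})^2\le\alpha T+\frac{4n}\alpha .
\]
Optimizing over $\alpha$ gives $\Var D\le4\sqrt{nT}$.

The bounds on $F_{n,N}$ follow from Chebyshev's inequality and Lemma \ref{lem:transfer} with $u=\log(2/\delta)$. Finally, $(nT)^{1/4}+\log n=o(T)$ when $T/n^{1/3}\to\infty$.
\end{proof}

\section{Location and profile of the threshold}

\subsection{Marginals with mass at the endpoints}

For even i.i.d.\ marginals with mass at the endpoint, \cite[Theorem 4.9]{BP} gives $D\le\Lambda^*+o(n)$. In \cite{BP2} the bound $q\ge cn^{-1/2}e^{-\Lambda^*}$ is proved on a small central cube, at levels $\Lambda^*\asymp n$. The following estimate has a weaker power of $n$ than the latter, but it holds on the whole box and needs no symmetry.

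\begin{proposition}\label{prop:box}
Let $\mu=\nu_1\otimes\dots\otimes\nu_n$, where $\nu_i$ is supported in $[a_i,b_i]$ and gives mass at least $p_*>0$ to each of $a_i,b_i$. For every $x\in\prod_i[a_i,b_i]$,
\[
\frac{p_*}{4n}\,e^{-\Lambda^*_\mu(x)}\le q_\mu(x)\le e^{-\Lambda^*_\mu(x)}.
\]
\end{proposition}

\begin{proof}
Only the lower bound needs proof. Let $V(y)=\ip{\theta}{y-x}$ and $H=\{V\ge0\}$. We may assume $\mu(H)<1/2$. Consider the probability measures $\pi_t$ with density proportional to $e^{tV}$ with respect to $\mu$. The maximum of $V$ on the box is non-negative and is attained at an atom, so $\pi_t(H)\to1$ as $t\to\infty$. By continuity, $\pi_t(H)=1/2$ for some $t>0$. Rescale $\theta$ so that $t=1$, and write $\pi=\pi_1$. This is a product measure, and
\begin{equation}\label{eq:tilt}
\mu(H)=e^{\Lambda_\mu(\theta)-\ip{\theta}{x}}\,\E_\pi[e^{-V}\mathbf 1_H]\ge e^{-\Lambda_\mu^*(x)}\,\E_\pi[e^{-V}\mathbf 1_H].
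\end{equation}

Let $Y,Y'$ be independent with law $\pi$. Let $Y^j$ take its first $j$ coordinates from $Y'$ and the others from $Y$. Each $Y^j$ has law $\pi$. Put $m_j=\max\{\theta_ja_j,\theta_jb_j\}$ and $W_j=m_j-\theta_jY_j'$. Then $W_j$ is independent of $Y^{j-1}$, and
\[
\E e^{W_j}=e^{m_j}\Big/\int e^{\theta_jy}\,d\nu_j(y)\le\frac1{p_*}.
\]
With probability $1/4$ we have $V(Y^0)\ge0>V(Y^n)$. In that event some $j$ satisfies $V(Y^{j-1})\ge0>V(Y^j)$, and so $0\le V(Y^{j-1})<W_j$. Markov's inequality for $e^{W_j}$ gives
\[
\frac14\le\sum_{j=1}^n\Prob\big(0\le V(Y^{j-1})<W_j\big)\le\frac n{p_*}\,\E_\pi[e^{-V}\mathbf 1_H].
\]
Combine this with \eqref{eq:tilt}.
\end{proof}

\subsection{Arbitrary marginals}

\begin{proof}[Proof of Theorem \ref{thm:iid}, except part {\rm(ii)}]
Let $Y$ have law $\nu$ and put $w=D_\nu$. Since $\Lambda_\nu^*\le w$, all moments of $\Lambda_\nu^*(Y)$ are finite by \eqref{eq:unif}. Also $T(\mu_n)\ge\kappa n$.

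For the reverse bound we truncate. If the left endpoint of the support is an atom, let $a_k$ be that endpoint. Otherwise let $a_k$ decrease strictly to it (it may be $-\infty$). Choose $b_k>a_k$ in the same way on the right. Let $\nu_k$ be the law of $\max\{a_k,\min\{Y,b_k\}\}$. Both $a_k$ and $b_k$ are atoms of $\nu_k$; call the smaller mass $p_k$. Moreover, $\eta_k:=\nu(\R\setminus[a_k,b_k])\to0$.

The law of $Y$ given $Y\ge a_k$ stochastically dominates $\nu_k$, and the law of $Y$ given $Y\le b_k$ is dominated by $\nu_k$. Condition each coordinate on one of these events, according to the sign of $\theta_i$. This shows that
\[
q_{\nu^{\otimes j}}\ge(1-\eta_k)^j\,q_{\nu_k^{\otimes j}}\qquad(j\ge1).
\]
Let $g_k=\Lambda_{\nu_k}^*$ on $[a_k,b_k]$ and $g_k=w$ elsewhere. Apply \eqref{eq:subadd} with $I=\{i:x_i\in[a_k,b_k]\}$, and then Proposition \ref{prop:box}. We get
\[
D_{\mu_n}(x)\le\sum_ig_k(x_i)+n\log\frac1{1-\eta_k}+\log\frac{4n}{p_k}.
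\]
Hence $\limsup_nT(\mu_n)/n\le\limsup_k\E g_k(Y)$. We have $g_k\le w$, because $q_{\nu_k}\ge q_\nu$ on $[a_k,b_k]$. By the reverse Fatou lemma, it now suffices to show that $\limsup_kg_k\le\Lambda_\nu^*$ holds $\nu$-almost everywhere.

At an endpoint atom, $g_k\le w=\Lambda_\nu^*$. Let $x$ lie strictly between the endpoints. There are $\eps,c>0$ such that, for large $k$, $\nu_k$ gives mass at least $c$ to each of $[x+\eps,\infty)$ and $(-\infty,x-\eps]$. Then $tx-\Lambda_{\nu_k}(t)\le-\eps|t|-\log c$, so the maximizers $t_k$ of the left side are bounded. Along any subsequence with $t_k\to t$, Fatou's lemma gives $\liminf\Lambda_{\nu_k}(t_k)\ge\Lambda_\nu(t)$. Thus $\limsup_kg_k(x)\le\Lambda_\nu^*(x)$, and $T(\mu_n)/n\to\kappa$.

Suppose $\Lambda_\nu(t_0)<\infty$ for some $t_0\neq0$, say $t_0>0$. Then $\Lambda_\nu(t)/t\to\E Y\in[-\infty,\infty)$ as $t\downarrow0$. So $\Lambda_\nu^*>0$ on $(\E Y,\infty)$, a set of positive measure. Hence $\kappa>0$, and Theorem \ref{thm:main} gives the threshold. If there is no such $t_0$, then $\Lambda_\nu^*\equiv0$ and $T(\mu_n)=o(n)$. Markov's inequality and Lemma \ref{lem:transfer} finish the proof of (i).
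\end{proof}

\subsection{Log-concavity and the Gaussian profile}

The next lemma is a version of the one-dimensional estimates of \cite{BC}. We include its short proof.

\begin{lemma}\label{lem:BC}
Let $S$ be log-concave with $\Prob(S\ge s)>0$, or discrete log-concave with $s$ in its support. Then $m=-\log\Prob(S\ge s)$ satisfies $m\le\Lambda_S^*(s)+1+\log(1+m)$.
\end{lemma}

\begin{proof}
If $\Prob(S>s)=0$, then $m=\Lambda_S^*(s)$. The case $m=0$ is trivial. Otherwise, log-concavity of the tail gives $t>0$ with $\Prob(S\ge y)\le e^{-m-t(y-s)}$ for all $y$. In the discrete case this holds first for integers, and then for real $y$ by rounding up. Thus $U=e^{m+t(S-s)}$ satisfies $\Prob(U\ge u)\le1/u$, so $\E U^{1-\eps}\le1/\eps$ for $\eps\in(0,1)$. It follows that $\Lambda_S^*(s)\ge(1-\eps)m-\log(1/\eps)$. Take $\eps=1/(1+m)$.
\end{proof}

Applying the lemma to linear functionals gives, for every log-concave $\mu$ on $\R^n$,
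\begin{equation}\label{eq:BC}
D_\mu\le\Lambda_\mu^*+1+\log(1+D_\mu)\qquad\text{on }\{q_\mu>0\}.
\end{equation}
Linear functionals do not preserve discrete log-concavity. We get around this by averaging over cyclic shifts, in the manner of Katona's circle method.

\begin{lemma}\label{lem:cyclic}
Let the law of $(Y_1,\dots,Y_k)$ be invariant under cyclic shifts, and let $\bar Y=\frac1k\sum_iY_i$. For $\theta\in\R^k$ and $a\in\R$,
\[
\Prob\Big(\sum_i\theta_i(Y_i-a)\ge0\Big)\ge\frac1k\,\Prob\Big((\bar Y-a)\sum_i\theta_i\ge0\Big).
\]
\end{lemma}

\begin{proof}
The average of $\sum_i\theta_i(Y_i-a)$ over the $k$ shifts of $Y$ is $(\bar Y-a)\sum_i\theta_i$. If the average is non-negative, so is one of the $k$ terms, and these terms have the same law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}{\rm(ii)}]
We claim that, with probability at least $1-C/n$,
\begin{equation}\label{eq:close}
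0\le D_{\mu_n}(X)-\sum_i\Lambda_\nu^*(X_i)\le C\log^2n.
\end{equation}
For endpoint atoms this follows from Proposition \ref{prop:box}. Next, $\sum_iw(X_i)\le n^2$ outside an event of probability $2/n$. In the log-concave case the claim therefore follows from \eqref{eq:subadd} and \eqref{eq:BC}.

A discrete log-concave law has exponential tails. So in that case we may also assume that the coordinates of $x=X$ take at most $C\log n$ values. Given $\theta$, split the indices into blocks according to the value of $x_i$ and according to whether $\theta_i\ge0$ or $\theta_i<0$. Consider a block of size $k$ on which $x_i=a$ and $\theta_i\ge0$. Let $S$ be a sum of $k$ independent variables with law $\nu$. By Lemma \ref{lem:cyclic}, the contribution of the block to $\ip{\theta}{y-x}$ is non-negative with probability at least $\frac1k\Prob(S\ge ka)$.

The sum $S$ is discrete log-concave \cite{Ho}. Also $\Lambda_S^*(ka)=k\Lambda_\nu^*(a)$ and $-\log\Prob(S\ge ka)\le kw(a)\le n^2$. By Lemma \ref{lem:BC}, the probability for the block is at least $\exp(-k\Lambda_\nu^*(a)-C\log n)$. Blocks with $\theta_i<0$ are handled using $-S$. Multiplying over the $O(\log n)$ blocks proves \eqref{eq:close}.

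If $\sigma=0$, then $\nu$ is carried by $\{\Lambda_\nu^*=\kappa\}$. This set has at most two points, since $\Lambda^*_\nu$ is convex with minimum $0<\kappa$. At each atom of a two-point law, $\Lambda_\nu^*$ is minus the logarithm of the mass, so the masses are equal. If $\sigma>0$, apply the Berry--Esseen theorem to $\sum_i\Lambda_\nu^*(X_i)$, and use \eqref{eq:close} and Lemma \ref{lem:transfer} with $u=\log n$.
\end{proof}

\section{Sharp threshold for lattice balls}

This section proves Theorem \ref{thm:lattice}. We drop the index $n$ and, if $p=1$, replace $r$ by $\lfloor r\rfloor$. Put
\[
R=r^p,\qquad\rho=(R/n)^{1/p},\qquad s=s(x)=R-\|x\|_p^p,
\]
and let $X$ be uniform on $L$. Passing to subsequences, we may assume that $\rho\to\rho_0\in[0,\infty]$.

By Lemma \ref{lem:transfer}, it suffices to prove that $\tau/\log n\to\infty$ and $D(X)/\tau\to1$ in probability. If $\tau\sim\log M$, it is enough to prove $D(X)\ge(1-o_P(1))\tau$. Indeed, $M\to\infty$, and counting the sampled points alone gives $F_{n,N}\ge1-(1-1/M)^N$.

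For $v\ge1$ and $t,u>0$ we have $\sum_{k\in\Z}e^{-|k/u|^v}\le1+2u$. Hence
\begin{equation}\label{eq:count}
\Big|\Big\{y\in\Z^b:\sum_i|y_i|^v\le tu^v\Big\}\Big|\le e^t(1+2u)^b .
\end{equation}
In particular, $\rho^n\le M\le(3e\rho)^n$ for $\rho\ge1$. We also use that $[-u,u]$ contains at least $u$ integers.

\begin{lemma}\label{lem:slack}
If $\rho_0>0$, then $s(X)=O_P(\rho^p)$. If $\rho_0=\infty$, then also $\rho^p/s(X)=O_P(1)$, and for every $\eta>0$ there is $\eps>0$ such that w.h.p.\ all but $\eta n$ coordinates satisfy $\eps\rho\le|X_i|\le\rho/\eps$.
\end{lemma}

\begin{proof}
Given the other coordinates, $X_i$ is uniform on $\Z\cap[-b_i,b_i]$, where $b_i^p=s+|X_i|^p$ depends only on those coordinates. At least $n/2$ coordinates satisfy $|X_i|\le2\rho$. Therefore
\[
\frac n2\,\Prob(s\ge t^p)\le\sum_i\Prob(b_i\ge t,\ |X_i|\le2\rho)\le\frac{n(4\rho+1)}t ,
\]
which proves the first claim.

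Let $\rho\to\infty$. At most $\eps^pn$ coordinates exceed $\rho/\eps$ in modulus. By \eqref{eq:count}, at most $2^n(3\eps\rho)^je^n(3\rho)^{n-j}\le\eps^j(6e)^nM$ points of $L$ have $j$ or more coordinates below $\eps\rho$ in modulus. Taking $j=\lceil\eta n/2\rceil$ and $\eps$ small proves the last claim.

Fix the $\eps$ that corresponds to $\eta=1/2$, and let $0<z<1$. If $s\le z(\eps\rho)^p$ and $|X_i|\ge\eps\rho$, then $b_i\ge\eps\rho$ and $|X_i|\ge(1-z)b_i$. This has probability at most $2z+2/(\eps\rho)$. Summing over $i$ as before gives $\Prob(s\le z(\eps\rho)^p)\le4z+o(1)$.
\end{proof}

\subsection{Small radii}

Let $\rho_0=0$ and $p\ge1$. Put $k=\lfloor R\rfloor$ and $\ell=\log(n/k)\to\infty$. Every $y\in L$ has $\|y\|_1\le k$, and $M\ge\binom nk\ge e^{k\ell}$. Let $I$ be a set of at most $k$ indices, and let $0\le j\le k$. By \eqref{eq:count}, the number of $y\in L$ with at most $j$ non-zero coordinates outside $I$ is at most
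\begin{equation}\label{eq:sparse}
\binom n{\lfloor j\rfloor}e^k3^{2k}\le e^{j\ell+5k}.
\end{equation}
Taking $I=\emptyset$ shows that $\log M\sim k\ell$. It also shows that, for each $\eta\in(0,1)$, w.h.p.\ $X$ has more than $(1-\eta)k$ non-zero coordinates.

Let $x$ be such a point and $I$ its support. Any $y\in L$ with $\ip{\sgn x}{y-x}\ge0$ satisfies $\sum_{i\notin I}|y_i|\le k-\|x\|_1\le\eta k$. So \eqref{eq:sparse} gives $D(x)\ge\log M-\eta k\ell-5k$.

It remains to check that $\tau\sim\log M$. For $p>1$ this holds because $\log M=o(n)$. For $p=1$, concavity of $h$ gives $n\,\E h(|Z|)\le h(1)\,n\,\E|Z|=h(1)k=o(\log M)$.

\subsection{Large radii, $p>1$}

Let $B(b,a)=|b|^p-|a|^p-p|a|^{p-1}\sgn(a)(b-a)$. This is convex in $b$ and positive for $b\ne a$. Let $H_x$ be the half-space through $x$ whose normal is the gradient of $\|\cdot\|_p^p$ at $x$. Then
\begin{equation}\label{eq:cap}
\sum_iB(y_i,x_i)\le s(x)\qquad\text{for }y\in L\cap H_x.
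\end{equation}

\paragraph{The case $0<\rho_0<\infty$.}
Here $\log M\asymp n$ and $s=O_P(1)$. Fix $K\ge1$. For integers $a,b$ with $|a|\le K$ we have $B(b,a)\ge c_K|b-a|$. By \eqref{eq:cap}, the coordinates of $y$ at indices with $|x_i|\le K$ can be chosen in at most $(2n+1)^{s/c_K}$ ways. There are at most $R/K^p$ other indices, and by \eqref{eq:count} they contribute at most $(e(1+2K))^{R/K^p}$ choices. Since $K$ is arbitrary, $D(X)\ge\log M-o_P(n)$, as required.

\paragraph{The case $\rho_0=\infty$.}
Now $\tau=n\log\min\{\rho,\sqrt n\}+O(n)$ and $\tau/n\to\infty$. Fix $\eta>0$ and take $\eps$ from Lemma \ref{lem:slack}. Call $i$ \emph{good} if $\eps\rho\le|x_i|\le\rho/\eps$. Outside an event of arbitrarily small probability, the number $g$ of good indices is at least $(1-\eta)n$, and $c\rho^p\le s\le C\rho^p$. The constants below may depend on these choices and on $p$. By homogeneity and compactness, for good $i$,
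\[
B(x_i+z,x_i)\ge c\rho^p\min\{|z/\rho|^2,|z/\rho|\},\qquad B(x_i+z,x_i)\le C\rho^{p-2}z^2\quad\text{if }|z|\le\rho .
\]

By the first inequality and \eqref{eq:cap}, every $y\in L\cap H_x$ satisfies $\sum_{i\text{ good}}(y_i-x_i)^2\le C\rho^2$. Apply \eqref{eq:count} with $v=2$ on the good indices and with $v=p$ on the others. This gives $|L\cap H_x|\le C^n(1+\rho/\sqrt n)^g\rho^{n-g}$, so
\[
D(x)\ge(1-\eta)\,n\log\min\{\rho,\sqrt n\}-O(n).
\]

For the upper bound, let $0<\beta<1$. Choose $\Delta$ uniformly from the integer box in which $|\Delta_i|\le\beta\rho/\sqrt n$ for good $i$ and $|\Delta_i|\le\beta\rho/n$ otherwise. We split $\|x\pm\Delta\|_p^p-\|x\|_p^p$ into three parts.
\begin{itemize}
\item The linear terms at good indices have mean zero and total variance at most $C\beta^2\rho^{2p}$.
\item The remainders $B$ at good indices sum to at most $C\beta^2\rho^p$.
\item The other indices contribute at most $\frac{p\beta\rho}n\sum_i(|x_i|+\rho)^{p-1}\le C\beta\rho^p$.
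\end{itemize}
For a small constant $\beta$, at least half of the vectors $\Delta$ therefore satisfy $x\pm\Delta\in L$. A closed half-space through $x$ contains one point of each such pair. Hence
\[
q(x)\ge\frac1{4M}\Big(\frac{\beta\rho}{\sqrt n}\Big)^g\Big(\frac{\beta\rho}n\Big)^{n-g}\ge C^{-n}n^{-(1+\eta)n/2}.
\]
Also $D(x)\le\log M$. Since $\eta$ is arbitrary, $D(X)/\tau\to1$ in probability.

\subsection{Large radii, $p=1$}

Let $\rho_0>0$. We use the standard consequence of Stirling's formula
\begin{equation}\label{eq:binom}
\binom{k(a+1)}k\ge\frac{e^{kh(a)}}{\sqrt{8k}}\qquad(k\ge1,\ ka\in\Z_{\ge0}).
\end{equation}
As $M\ge\binom{R+n}n$, we get $\tau/n\ge h(\rho)-\E h(|Z|)-o(1)$. The right side has a positive limit. For $\rho_0<\infty$ this follows from strict concavity, and for $\rho_0=\infty$ the limit is Euler's constant. It thus suffices to show that $D(X)=\tau+o_P(n)$. For $0\le\eps<1$ put $G_\eps(x)=\sum_ih(|x_i|+\eps\rho)$.

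\paragraph{Comparison with a product measure.}
Let $\mathcal H$ be the entropy of $Z$. Since $\rho=1/\sinh\gamma$, we have $\gamma\rho\le1$. A vector of $n$ independent copies of $Z$ takes the value $y$ with probability $e^{-n\mathcal H+\gamma s(y)}$. By the central limit theorem, it satisfies $0\le s\le\rho\sqrt n$ with probability at least $c>0$. Hence $M\ge ce^{n\mathcal H-\sqrt n}$, and the law of $X$ is at most $Ce^{\sqrt n}$ times this product law.

Since $0\le h(a)-\log(1+a)\le1$, the variables $U=h(|Z|+\eps\rho)-\log(1+\rho)$ satisfy $\sup_n\E e^{|U|/2}<\infty$. By Bernstein's inequality, deviations of $G_\eps$ of order $n$ are exponentially unlikely under the product law. Therefore
\begin{equation}\label{eq:gibbs}
G_\eps(X)=n\,\E h(|Z|+\eps\rho)+o_P(n).
\end{equation}
Moreover, $\limsup_n\E[h(|Z|+\eps\rho)-h(|Z|)]\to0$ as $\eps\to0$. For bounded $\rho$ the difference is at most $h(\eps\rho)$. For $\rho\to\infty$ its mean tends to $\E\log(1+\eps/\xi)$, with $\xi$ standard exponential. By symmetry we assume from now on that all $x_i\ge0$.

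\paragraph{Lower bound.}
Fix $\eps\in(0,1)$. Put $a_i=x_i+\eps\rho$, $t_i=\log(1+1/a_i)$ and $K=1/(\eps^2\rho)$, so that $t_i\le\eps K$. Let $H$ be the half-space through $x$ with normal $\theta_i=K-t_i$. Then
\[
|L\cap H|\le\sum_{y\in\Z^n}e^{\ip{\theta}{y-x}+K(R-\|y\|_1)}
=e^{Ks}\prod_ie^{t_ix_i}\Big(\sum_{j\ge0}e^{-t_ij}+\sum_{j\ge1}e^{-(2K-t_i)j}\Big).
\]
The first inner sum equals $1+a_i$. The second is at most $\eps/t_i\le\eps(1+a_i)$. Since $e^{t_ia_i}(1+a_i)=e^{h(a_i)}$, we obtain
\[
D(x)\ge\log M-G_\eps(x)-\eps n-Ks.
\]
By Lemma \ref{lem:slack}, $Ks=O_P(1)$. With \eqref{eq:gibbs}, this gives $D(X)\ge\tau-o_P(n)$.

\paragraph{Upper bound.}
W.h.p.\ the numbers $1+s,1+x_1,\dots,1+x_n$ are within a factor $n^4$ of each other. This is trivial if $\rho\le n^2$. Otherwise $s\ge\rho/\sqrt n$ w.h.p.\ by Lemma \ref{lem:slack}. Conditioning as in that lemma gives $\Prob(|X_i|\le\rho/n^2,\ s\ge\rho/\sqrt n)\le3n^{-3/2}$, and a union bound proves the claim.

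We can thus split the indices into $O(\eps^{-1}\log n)$ blocks, within each of which $1+x_i$ varies by a factor at most $1+\eps$. If $a$ is the minimum of the integers $x_i$ on a block, then $h(x_i)\le h(a)+2\eps$ on that block.

Fix $\theta$, and consider a block of size $k$ with minimum $a$. There are $\frac1{1+a}\binom{k(a+1)}k$ integer vectors $\Delta$ on the block with $\Delta_i\ge-a$ and $\sum_i\Delta_i=0$. By Lemma \ref{lem:cyclic}, at least a fraction $1/k$ of them have $\sum_i\theta_i\Delta_i\ge0$. To one fixed coordinate $i$ of the block, add further an integer $z$ with $|z|\le s/n$ and $\theta_iz\ge0$. There are at least $(1+s)/n$ choices, and $z$ can be recovered from the block sum. By \eqref{eq:binom}, the block admits at least $e^{kh(a)}n^{-7}$ distinct perturbations.

Perturbing $x$ in this way on every block increases $\|x\|_1$ by at most $s$. So it produces points $y\in L$ with $\ip{\theta}{y-x}\ge0$. Hence
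\[
D(x)\le\log M-G_0(x)+2\eps n+O(\eps^{-1}\log^2n).
\]
By \eqref{eq:gibbs}, $D(X)\le\tau+o_P(n)$. This completes the proof of Theorem \ref{thm:lattice}.\qed

\section{Counterexamples}

\subsection{Optimality of the window}

The idea is to add a very rare jump that almost covers the $\ell_1$-norm of a typical point. The cost of the remainder is then sensitive to the fluctuations of that norm.

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Write $\tau=\tau_n$ and put
\[
p=\sqrt{\tau/n}\in[n^{-1/3},10^{-4}],\qquad v=\sqrt{np}=(n\tau)^{1/4}\le\tau,\qquad a=np-6\tau,\qquad m=400\tau .
\]
Let $B$ and $J$ be independent symmetric variables in $\{0,\pm1\}$, with $\Prob(B\ne0)=p$ and $\Prob(J\ne0)=e^{-m}$. Let $\nu_n$ be the law of $B+aJ$. Denote by $B_{(j)},J_{(j)}$ the sums of $j$ independent copies, and put $S_j=B_{(j)}+aJ_{(j)}$. For real $j\ge0$ define
\[
f(j)=\sup_{t\ge0}\{j(t-\Lambda_B(t))-ta\}.
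\]
This function is convex and non-decreasing, and it vanishes on $[0,a]$. For $j\ge a$ it equals $j\Lambda_B^*(1-a/j)$.

Suppose $|k-np|\le2v$. Then $u=k-a\in[4\tau,8\tau]$ and $kp\in[\tau/2,2\tau]$. Taking $t=1$ and using $\Lambda_B(1)\le p$ gives $f(k)\ge u-kp\ge u/2$. By convexity, any two numbers $k<k'$ in this range satisfy
\begin{equation}\label{eq:slope}
f(k')-f(k)\ge\tfrac12(k'-k).
\end{equation}
Moving mass $u/k$ from $0$ to $1$ in the law of $B$ gives a law with mean $u/k$. Its relative entropy is at least $\Lambda_B^*(u/k)$, and at most its $\chi^2$-divergence, which is at most $3(u/k)^2/p$. So $f(k)\le3u^2/(kp)\le m$.

Let $x\in\{0,\pm1\}^n$ have $k$ non-zero coordinates, with $k$ in the above range. We claim that
\begin{equation}\label{eq:Dk}
D_{\mu_n}(x)=m+f(k)+O(\log n).
\end{equation}
By symmetry we may assume $x_i\ge0$. Distinguish the cases $J_{(k)}\le0$, $J_{(k)}=1$ and $J_{(k)}\ge2$. Since $k\ge2m$, we get
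\[
q(x)\le\Prob(S_k\ge k)\le(p/2)^k+ne^{-m-f(k)}+n^2e^{-2m}\le3n^2e^{-m-f(k)}.
\]
Conversely, given $\theta$, let $I=\{i:x_i=1,\ \theta_i>0\}$ and $j=|I|\le k$. The sum $\sum_{i\notin I}\theta_i(y_i-x_i)$ is at least the symmetric variable $\sum_{i\notin I}\theta_iy_i$, so it is non-negative with probability at least $1/2$. If $j\ge1$, Lemma \ref{lem:cyclic} shows that the sum over $I$ is non-negative with probability at least
\[
\frac1j\,\Prob(S_j\ge j)\ge\frac1j\,\Prob(J_{(j)}=1)\,\Prob(B_{(j)}\ge j-a)\ge\frac1n\cdot\frac{e^{-m}}4\cdot\frac p{8n}\,e^{-f(j)}.
\]
The last step uses Proposition \ref{prop:box} if $j\ge a$, and symmetry if $j<a$. As $f(j)\le f(k)$, this proves \eqref{eq:Dk}.

W.h.p.\ no coordinate of $X$ has $J\ne0$, and then the number $k$ of non-zero coordinates is given by a binomial variable with parameters $n,p$. By the central limit theorem, each of the events $k-np\in[-2v,-v]$ and $k-np\in[v,2v]$ has probability above $0.13$ for large $n$. Put $d=m+f(np-v)\le800\tau$. By \eqref{eq:slope} and \eqref{eq:Dk}, $D\le d+O(\log n)$ on the first event and $D\ge d+v-O(\log n)$ on the second. Since $v\ge n^{1/3}$, Lemma \ref{lem:transfer} gives $0.1\le F_{n,N}\le0.9$ for $\log N\in[d+v/4,\,d+3v/4]$.

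The second event shows that $T=T(\mu_n)\ge0.1m$. The first event and Theorem \ref{thm:main} give $T\le801\tau+7(nT)^{1/4}$. Since $n\le\tau^3$, it follows that $T\le C\tau$. Finally, if $\tau=An^{1/3}$, the ratio of the endpoints of the interval stays bounded away from $1$. This excludes a sharp threshold.
\end{proof}

\subsection{A fixed marginal with no threshold}

\begin{proposition}
There is an even law $\nu$ on $\Z$ such that $(\nu^{\otimes n})$ has no sharp threshold.
\end{proposition}

\begin{proof}
For $j\ge1$ let $n_j=2^{5^j}$ and $a_j=n_1\cdots n_j$. Give mass $1/(2n_j)$ to each of $\pm a_j$, and the remaining mass to $0$. Take $n=n_j$ with $j\to\infty$, and let $Y$ have law $\nu^{\otimes n}$.

With probability tending to $1/e$, all coordinates of $X$ have modulus at most $a_{j-1}$, so $\|X\|_1\le a_j$. Given such a point $x$ and a vector $\theta$, choose $i$ with $|\theta_i|$ maximal. With probability at least $1/(2n)$ we have $\theta_iY_i\ge|\theta_i|a_j\ge\ip{\theta}{x}$. The remaining part of $\ip{\theta}{Y}$ is independent and symmetric, so $q(x)\ge1/(4n)$.

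With probability above $0.01$, at least four coordinates of $X$ have modulus $a_j$. Then
\[
q(X)\le\Prob(Y_1+\dots+Y_4\ge4a_j)\le(2n)^{-4}+8n^{-5}\le n^{-4}.
\]
By Lemma \ref{lem:transfer}, $F_{n,N}$ stays bounded away from $0$ and $1$ for $12n^2\le N\le n^3$.
\end{proof}

\subsection{Log-concavity cannot replace independence}

The last example also shows that, in the criterion of \cite{P2} for convex bodies, the assumption $T/n\to\infty$ cannot be dropped.

\begin{proposition}
Let $\mu$ be the uniform measure on the convex body
\[
K=\{(x,t)\in[-1,1]^n\times\R:\ |t|\le2-\|x\|_2^2/n\}.
\]
These measures have no sharp threshold. Moreover, $\Var_\mu\Lambda_\mu^*\ge c\,(\E_\mu\Lambda_\mu^*)^2$ for large $n$, where $c>0$ is absolute.
\end{proposition}

\begin{proof}
The volume of $K$ lies in $[2^{n+1},2^{n+2}]$. Put $s=2-\|x\|_2^2/n-|t|$. Given $x$, the variable $s$ is uniform on $[0,b]$ for some $b\in[1,2]$. The density of $x$ is at most twice the uniform density on the cube.

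The body contains the box centred at $(x,t)$ with half-sides $\frac s4(1-|x_i|)$ and $\frac s2$. Hence $q(x,t)\ge\frac s8(\frac s4)^n\prod_i(1-|x_i|)$. For large $n$ this gives $\E D\le5n$, and so $\mu\{D\le10n\}\ge1/2$.

For $t\ge0$, consider the half-space $\{(y,u):u\ge t-\frac2n\ip{x}{y-x}\}$. Its intersection with $K$ has, above each $y$, a fibre of length at most $(s-\|y-x\|_2^2/n)_+$. The volume of the intersection is thus at most $2(2\pi es)^{n/2}$, and $q(x,t)\le(5s)^{n/2}$. The case $t<0$ is symmetric. Consequently $\mu\{D\ge20n\}\ge e^{-40}/10$.

By Lemma \ref{lem:transfer}, the expected measure of $K_N$ stays bounded away from $0$ and $1$ for $11n\le\log N\le19n$. By \eqref{eq:BC}, the events $\{\Lambda_\mu^*\le10n\}$ and $\{\Lambda_\mu^*\ge19n\}$ both have probability bounded below. Hence $\Var_\mu\Lambda_\mu^*\ge cn^2$, whereas $\E_\mu\Lambda_\mu^*\le5n$.
\end{proof}

\noindent\textbf{Mathematics Subject Classification (2020).} 60D05, 60E15, 52A22, 60F10.

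\noindent\textbf{Keywords.} Random polytopes; sharp thresholds; half-space depth; product measures; lattice points.

\end{document}
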